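# Early Stopping versus Penalization via Differential Inclusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A convex penalty can be used in linear regression in two ways. One can add it to the squared loss, or run the inverse scale space (ISS) dynamics that it generates and stop early. We compare the two, signal by signal. For every design, every signal and every centered noise of finite variance, the prediction risk of the dynamics at time $1/(3\lambda)$ is at most 27 times the squared bias, plus 18 times the degrees-of-freedom term, of the penalized estimator with parameter $\lambda$. This holds for the flow, for Bregman iteration and for Linearized Bregman iteration (mirror descent), with any coercive convex penalty or seminorm. It transfers oracle inequalities from penalized least squares to early stopping. For the $\ell_1$ penalty with $p$ variables and Gaussian noise, we determine how far the two paths can differ. The best risk of Bregman ISS is never more than $O(\log p)$ times the best risk of LASSO, and the best risk of LASSO is never more than $O(p)$ times that of Bregman ISS. Both orders are attained. Finally, a stopping rule that uses only the data and the noise level matches the best of our bounds, up to a constant factor and a term of order $\sigma^2\log(2n)/n$.

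## 1. Introduction

Suppose that we observe
$$y=\mu+\epsilon\in\mathbb R^n \tag{1.1}$$
and wish to estimate $\mu$ by $X\beta$, where $X\in\mathbb R^{n\times p}$ is a fixed nonzero matrix. The linear model is the case $\mu=X\beta^*$, but we allow any $\mu$. Write $X^*=\frac1nX^T$. A convex penalty $R$ defines the penalized estimator
$$\hat\beta_\lambda\in\arg\min_\beta L_\lambda(\beta),\qquad L_\lambda(\beta)=\frac1{2n}\|y-X\beta\|_2^2+\lambda R(\beta). \tag{1.2}$$
For $R=\|\cdot\|_1$ this is LASSO.

The same penalty defines the differential inclusion known as *Bregman ISS* [BGOX06],
$$\dot\rho_t=X^*(y-X\beta_t),\qquad \rho_t\in\partial R(\beta_t),\qquad \rho_0=0. \tag{1.3}$$
Its implicit and explicit discretizations with step $\alpha>0$ replace the differential equation by
$$\rho_{t+\alpha}=\rho_t+\alpha X^*(y-X\beta_{t+\alpha}), \tag{1.4}$$
$$\rho_{t+\alpha}=\rho_t+\alpha X^*(y-X\beta_{t}). \tag{1.5}$$
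These are *Bregman iteration* [OBG+05] and *Linearized Bregman iteration* [YOGD08], which is also called mirror descent. All three dynamics are regularized by stopping early.

### 1.1. Motivations and contributions

Osher, Ruan, Xiong, Yao and Yin [ORX+16] argued that for $R=\|\cdot\|_1$ the path (1.3) is a better regularization path than LASSO. They proved that, under an irrepresentable condition and for strong signals, it passes through the least squares estimator on the true support. This leaves open how the two paths compare on an arbitrary problem. A general answer is known for quadratic $R$, where both paths are spectral filters: gradient flow has at most 1.69 times the risk of ridge regression [AKT19]. To our knowledge, no such comparison has been available for nonlinear paths.

The case $n=p=1$, $X=1$, $R=|\cdot|$ shows that the comparison needs care. LASSO is soft thresholding at $\lambda$, and Bregman ISS is hard thresholding at $1/t$. With $\mu=0$, Gaussian noise and the natural matching $t=1/\lambda$, the ratio of their risks is unbounded as $\lambda\to\infty$. In higher dimensions the ISS fit is discontinuous in $y$, and it depends on the whole history of variables entering and leaving the model.

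We show that stopping at one third of the natural time gives a comparison with no condition on the design.

1. For general convex penalties and all three dynamics, the risk at time $1/(3\lambda)$ is bounded by the squared bias and the degrees of freedom of $\hat\beta_\lambda$, with universal constants. The stopped iterate also nearly minimizes $L_\lambda$ (Theorem 4.1). Oracle inequalities for (1.2) therefore transfer to early stopping (Theorem 4.2).
2. For the $\ell_1$ penalty, the ratio of the best ISS risk to the best LASSO risk always lies between $c/p$ and $C\log(2p)$, and both ends are attained (Theorems 3.1 and 3.2).
3. The stopping time can be chosen from the data and the noise level alone (Theorem 6.1).

### 1.2. Notation and assumptions

On $\mathbb R^n$ we use $\langle u,v\rangle=u^Tv/n$ and $\|u\|^2=\langle u,u\rangle$. Subgradients and conjugates of functions on $\mathbb R^n$ refer to this inner product. The Euclidean norm is $\|\cdot\|_2$. Let $P$ be the orthogonal projection onto the column space of $X$, and let $\nu=\operatorname{rank}X$. The letters $c,C$ denote positive universal constants.

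The time set is $\mathbb T=[0,\infty)$ for (1.3), where we put $\alpha=0$. It is $\mathbb T=\{0,\alpha,2\alpha,\dots\}$ for (1.4) and (1.5). Throughout we assume the following.

- **(A1) Penalty.** $R:\mathbb R^p\to(-\infty,\infty]$ is proper, closed and convex. Either its sublevel sets are bounded or it is a seminorm.
- **(A2) Step size.** For (1.5) only, $R(\beta)-\frac\alpha2\|X\beta\|^2$ is convex.
- **(A3) Noise.** $\mathbb E\epsilon=0$ and $\mathbb E\|\epsilon\|^2<\infty$.

*Gaussian noise* means $\epsilon\sim\mathcal N(0,\sigma^2I_n)$ with $\sigma>0$.

Write $f_t=X\beta_t$, $r_t=y-f_t$ and $\hat f_\lambda=X\hat\beta_\lambda$. The penalized estimator enters our bounds through
$$B_\lambda=\|\mathbb E\hat f_\lambda-\mu\|,\qquad V_\lambda=\mathbb E\|\hat f_\lambda-\mathbb E\hat f_\lambda\|^2,\qquad D_\lambda=\mathbb E\langle\epsilon,\hat f_\lambda\rangle .$$
Its risk is $B_\lambda^2+V_\lambda$. For Gaussian noise, $D_\lambda=\sigma^2\mathrm{df}_\lambda/n$, where $\mathrm{df}_\lambda$ is the usual number of degrees of freedom. We also put
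$$\mathcal E_\lambda=B_\lambda^2+V_\lambda+2D_\lambda .$$

### 1.3. Outline

Section 2 describes the solution paths. Section 3 compares Bregman ISS with LASSO, and Section 4 states the general theorem behind that comparison. Section 5 gives the main argument, and Section 6 treats data-dependent stopping. Sections 7 and 8 discuss earlier work and open questions. The remaining proofs are in Appendix A.

## 2. Solution paths

Define
$$J(f)=\inf\{R(\beta):X\beta=f\},\qquad \Phi(q)=J^*(q)-\langle y,q\rangle .$$
By (A1) and [Roc70, Theorem 9.2], $J$ is proper, closed and convex, and the infimum is attained when finite. Also, $J$ attains its minimum. The inclusion $X^*q\in\partial R(\beta)$ holds exactly when $R(\beta)=J(X\beta)$ and $q\in\partial J(X\beta)$.

The fit $\hat f_\lambda$ is the unique minimizer of $\frac12\|y-f\|^2+\lambda J(f)$, so it is a 1-Lipschitz function of $y$.

For real $u\ge0$, let $\tilde f_u$ equal $f_u$ for (1.3), $f_{\alpha\lceil u/\alpha\rceil}$ for (1.4), and $f_{\alpha\lfloor u/\alpha\rfloor}$ for (1.5). The *mean path* and the *dual path* are
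$$\bar f_t=\frac1t\int_0^t\tilde f_u\,du,\qquad q_t=\int_0^t(y-\tilde f_u)\,du=t(y-\bar f_t).$$
In all three cases $\rho_t=X^*q_t$. Hence, for $t\in\mathbb T$,
$$q_t\in\partial J(f_t),\qquad -r_t\in\partial\Phi(q_t),\qquad R(\beta_t)=J(f_t)=-\Phi(q_t)-\langle q_t,r_t\rangle . \tag{2.1}$$
Thus the dual path is the gradient flow, the proximal point method or gradient descent for $\Phi$. The next statement collects standard facts about these methods.

**Theorem 2.1 (Existence and monotonicity).** *Each of the three dynamics has a solution. The fit $f_t$ is unique for $t>0$, if for (1.3) we take it right continuous. For $s\le t$ in $\mathbb T$,*
$$\|r_t\|\le\|r_s\|,\qquad \Phi(q_s)-\Phi(q_t)\ge(t-s)\|r_t\|^2. \tag{2.2}$$
*For (1.3) one has $\Phi(q_s)-\Phi(q_t)=\int_s^t\|r_u\|^2du$.*

For (1.4), we take $\beta_0$ to be a fixed minimizer of $R$. When $\beta_t$ is not unique, our results hold for every choice.

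Now take $R=\|\cdot\|_1$ in (1.3). Then $f_0=0$, and $J^*$ is the convex indicator of $\{q:\|X^*q\|_\infty\le1\}$. So $\langle y,q_t\rangle=\int_0^t\|r_u\|^2du$. Monotonicity of the residual and right differentiation give, respectively,
$$t\|r_t\|^2\le\langle y,q_t\rangle,\qquad \langle f_t,r_t\rangle=0. \tag{2.3}$$

## 3. Risk of Bregman ISS versus LASSO

In this section $R=\|\cdot\|_1$, the dynamics is (1.3), and the noise is Gaussian. The best risks on the two paths are
$$\mathcal R_{\rm ISS}=\inf_{t\ge0}\mathbb E\|f_t-\mu\|^2,\qquad \mathcal R_{\rm LASSO}=\inf_{\lambda>0}\mathbb E\|\hat f_\lambda-\mu\|^2 .$$

### 3.1. Comparison for all designs

**Theorem 3.1 (Two-sided comparison).** *The following hold for every $X$, $\mu$ and $\sigma$.*

A. **(ISS loses at most a logarithm)** $\ \mathcal R_{\rm ISS}\le72\log(16p)\,\mathcal R_{\rm LASSO}$.

B. **(LASSO loses at most the rank)** $\ \mathcal R_{\rm LASSO}\le15\,\nu\,\mathcal R_{\rm ISS}$.

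**Remark 3.1.** No sparsity, eigenvalue condition or column normalization is assumed. When $\mathrm{df}_\lambda\ge1/2$, the proof shows that the ISS risk at time $1/(3\lambda)$ is at most $72\log(8p/\mathrm{df}_\lambda)$ times the risk of $\hat f_\lambda$. This factor is a constant when $\mathrm{df}_\lambda$ is proportional to $p$.

### 3.2. Sharpness

**Theorem 3.2 (Both orders are attained).** *Let $\sigma=1$. For all large $p$ there are linear models $\mu=X\beta^*$, with all columns satisfying $\|X_j\|=1$, of each of the following kinds.*

A. **(LASSO wins)** *Here $n=p+1$, all correlations between columns equal $1/2$, $\beta^*$ has $\lceil\log p\rceil$ nonzero entries, and*
$$n\,\mathcal R_{\rm LASSO}\le C,\qquad n\,\mathbb E\inf_{t\ge0}\|f_t-\mu\|^2\ge c\log p .$$

B. **(ISS wins)** *Here $n=p$, $\beta^*$ has two nonzero entries, and*
$$n\,\mathcal R_{\rm ISS}\le13,\qquad n\,\mathcal R_{\rm LASSO}\ge cp .$$

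**Remark 3.2.** The lower bound in part A holds even if the stopping time is chosen knowing $\mu$ and $\epsilon$. That design has $X^*X\succeq I/2$ and satisfies the irrepresentable condition, with constant $s/(s+1)$ for $s=\lceil\log p\rceil$. Its signal is weak, so there is no conflict with [ORX+16]. Taking $p$ block-diagonal copies multiplies both displayed bounds by $p$. So the logarithm in Theorem 3.1 cannot be traded for an additive term $\sigma^2\operatorname{polylog}(p)/n$.

Theorem 3.1A is derived from the general result of the next section.

## 4. Generalizations to Convex Penalties and Discretizations

### 4.1. The comparison theorem

For $\lambda>0$ and $K\ge3$, define the window of stopping times
$$I_{\lambda,K}=\mathbb T\cap\Big[\frac1{K\lambda},\frac1{3\lambda}\Big],$$
which we assume to be nonempty.

**Theorem 4.1 (Early stopping versus penalization).** *Assume (A1)–(A3). Each of the dynamics (1.3), (1.4) and (1.5) satisfies the following.*

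A. **(Risk)**
$$\mathbb E\sup_{t\in I_{\lambda,K}}\|f_t-\mu\|^2\le3K^2B_\lambda^2+6KD_\lambda .$$

B. **(Near minimization)**
$$\mathbb E\sup_{t\in I_{\lambda,K}}\big[L_\lambda(\beta_t)-L_\lambda(\hat\beta_\lambda)\big]\le3K^2B_\lambda^2+6KD_\lambda .$$

*In particular, if $t=1/(3\lambda)\in\mathbb T$, then*
$$\mathbb E\|X\beta_t-\mu\|^2\le27B_\lambda^2+18D_\lambda . \tag{4.1}$$

**Remark 4.1.**

- A. The theorem concerns the iterate itself, without averaging, at deterministic times.
- B. We will see that $D_\lambda\ge V_\lambda\geq 0$, so the right sides in A and B are at most $3K^2\mathcal E_\lambda$. By Theorem 3.2A, $D_\lambda$ cannot be replaced by any constant multiple of $V_\lambda$, whatever the stopping time.
- C. Cauchy–Schwarz gives $D_\lambda^2\le V_\lambda\,\mathbb E\|\epsilon\|^2$. So on any sequence of problems with bounded noise level, if the penalized risk tends to zero, so does the risk of the stopped flow.

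In practice, (1.5) is run with a small quadratic term added to the penalty of interest, as in iterative shrinkage for $\ell_1$ and singular value thresholding [CCS10]. One can still compare with the unmodified penalty.

**Corollary 4.1 (Linearized dynamics).** *Let $R_0$ satisfy (A1). Run any of the dynamics with $R=R_0+\|\cdot\|_2^2/(2\kappa)$, where $\kappa\alpha\|X^*X\|_{\rm op}\le1$ in the case of (1.5). Let $\hat f_\lambda$, $B_\lambda$ and $D_\lambda$ refer to $R_0$, and let $\beta^\circ$ minimize $R_0$ subject to $X\beta=\mathbb E\hat f_\lambda$. Then Theorem 4.1A holds with the additional term $3K\lambda\|\beta^\circ\|_2^2/\kappa$.*

### 4.2. Transfer of oracle inequalities

For $\theta$ with $R(\theta)<\infty$ and $\xi\in\mathbb R^n$, put
$$W_\lambda(\theta,\xi)=\sup_\delta\big\{2\langle\xi,X\delta\rangle+2\lambda\big(R(\theta)-R(\theta+\delta)\big)-\|X\delta\|^2\big\}.$$
The usual analysis of (1.2) starts from the basic inequality $\|\hat f_\lambda-\mu\|^2\le\|X\theta-\mu\|^2+W_\lambda(\theta,\epsilon)$ and then bounds $W_\lambda$. Every such analysis applies to early stopping once the noise is doubled.

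**Theorem 4.2 (Transfer).** *Under (A1)–(A3), for $t\in I_{\lambda,K}$ and every such $\theta$,*
$$\mathbb E\|f_t-\mu\|^2\le3K^2\mathcal E_\lambda\le3K^2\big(\|X\theta-\mu\|^2+\mathbb EW_\lambda(\theta,2\epsilon)\big).$$
*For Gaussian noise, if $W_\lambda(\theta,2\epsilon)\le w$ with probability at least $1/2$, then $\mathbb EW_\lambda(\theta,2\epsilon)\le2w+12\sigma^2/n$.*

**Corollary 4.2 (Examples).** *Let the noise be Gaussian, and run (1.3) or (1.4) until a time $t\in I_{\lambda,6}$.*

A. **(Total variation denoising)** *Let $X=I_n$ and $R(\beta)=\|\nabla\beta\|_1$, where $\nabla$ is the incidence matrix of the square grid with $n\ge4$ vertices. For $\lambda=C\sigma\log n/n$ with $C$ large enough, there is a universal $C'$ such that*
$$\mathbb E\|f_t-\mu\|^2\le C'\inf_\theta\Big\{\|\theta-\mu\|^2+\frac{\sigma^2+\min\big(\sigma\|\nabla\theta\|_1\log n,\ \sigma^2\|\nabla\theta\|_0\log^2n\big)}n\Big\}.$$

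B. **(Low rank matrices)** *Let $R$ be the nuclear norm and $\mu=X\beta^*$ with $\operatorname{rank}\beta^*\le s$. Suppose $\|X\delta\|\ge\gamma\|\delta\|_F$ whenever $R(\delta)\le4\sqrt{2s}\|\delta\|_F$. If $4\|X^*\epsilon\|_{\rm op}\le\lambda$ with probability at least $1/2$, then*
$$\mathbb E\|f_t-\mu\|^2\le C\big(s\lambda^2/\gamma^2+\sigma^2/n\big).$$

Part A gives the iteration of [OBG+05] the rates that [HR16] proved for the penalized denoiser.

## 5. Analysis of the Dynamics

By (2.1), the dynamics satisfies $t(y-\bar f_t)\in\partial J(f_t)$. If $\bar f_t$ equalled $f_t$, this would be the optimality condition for (1.2) with $\lambda=1/t$. We control the mismatch between the path and its mean with a potential function.

### 5.1. Potential function

For $t\in\mathbb T$ with $t>0$, define
$$\Psi_t=tJ(f_t)-\int_0^tJ(\tilde f_u)\,du-\frac{t^2}2\|f_t-\bar f_t\|^2 .$$

**Lemma 5.1 (Averaging lowers the penalty).** *For all three dynamics, $\Psi_t\ge0$. Consequently, by Jensen's inequality,*
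$$J(\bar f_t)+\frac t2\|f_t-\bar f_t\|^2\le J(f_t). \tag{5.1}$$

This is a primal form of the classical energy estimates for gradient flows, the proximal point method and gradient descent; see [Bre73, Gül91, TB19]. Appendix A gives a direct proof.

### 5.2. A basic inequality for the iterate

Fix $\lambda$ and put $L(f)=\frac12\|y-f\|^2+\lambda J(f)$. Then $L(f_t)=L_\lambda(\beta_t)$ and $L(\hat f_\lambda)=L_\lambda(\hat\beta_\lambda)$.

**Lemma 5.2.** *Let $t\in\mathbb T$ with $0<t\le1/\lambda$, and set $k=1/(\lambda t)-1$. For every $g$ with $J(g)<\infty$,*
$$L(f_t)-L(g)+k\lambda\big(J(\bar f_t)-J(g)\big)+\frac12\|\bar f_t-g\|^2\le\frac{\|f_t-\bar f_t\|^2}{2(k+1)}. \tag{5.2}$$

*Proof.* Drop the subscript $t$. Since $t(y-\bar f)\in\partial J(f)$ and $1/t=(k+1)\lambda$,
$$(k+1)\lambda J(g)\ge\lambda J(f)+k\lambda J(f)+\langle y-\bar f,g-f\rangle .$$
By (5.1), $k\lambda J(f)\ge k\lambda J(\bar f)+\frac k{2(k+1)}\|f-\bar f\|^2$. Substitute this and the identity
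$$2\langle y-\bar f,g-f\rangle=\|y-f\|^2-\|y-g\|^2+\|\bar f-g\|^2-\|\bar f-f\|^2 . \qquad\square$$

Stopping by time $1/(3\lambda)$ means $k\ge2$. This makes the right side of (5.2) small enough to absorb.

### 5.3. Risk and objective bounds

*Proof of Theorem 4.1.* Drop the subscript $\lambda$. We compare the dynamics with the mean of the penalized fit. Put
$$g=\mathbb E\hat f,\qquad b=g-\mu,\qquad e=\hat f-g,$$
so that $\|b\|=B$, $\mathbb Ee=0$, $\mathbb E\|e\|^2=V$ and $\mathbb E\langle\epsilon,e\rangle=D$. These moments exist because $\hat f$ is Lipschitz in $y$. Comparing $L(\hat f)$ with the value of $L$ at a fixed minimizer of $J$ shows that $J(\hat f)$ is integrable. Jensen's inequality gives $J(g)\le\mathbb EJ(\hat f)$.

*Step 1: the mean fit is nearly optimal.* For each fixed $u\in\mathbb R^n$, optimality of $\hat f$ gives $\lambda J(u)\ge\lambda J(\hat f)+\langle y-\hat f,u-\hat f\rangle$. Since $y-\hat f=-b+\epsilon-e$, taking expectations yields
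$$\lambda\big(J(u)-J(g)\big)\ge-\langle b,u-g\rangle-(D-V)\qquad\text{for all }u. \tag{5.3}$$
This inequality is deterministic, so it may be applied at a random $u$. Taking $u=g$ shows $D\ge V$. Moreover, $Z=L(g)-L(\hat f)$ satisfies
$$\mathbb EZ\le\tfrac12\mathbb E\big(\|y-g\|^2-\|y-g-e\|^2\big)=D-V/2 .$$

*Step 2: eliminating the mean path.* Fix $t\in I_{\lambda,K}$, so that $2\le k\le K-1$. Write
$$x=f_t-g,\qquad a=\bar f_t-g,\qquad G=L(f_t)-L(\hat f).$$
Combining (5.2) with (5.3) at $u=\bar f_t$ gives
$$G\le Z+k(D-V)+\Big[k\langle b,a\rangle-\frac12\|a\|^2+\frac{\|a-x\|^2}{2(k+1)}\Big].$$
The bracket is a concave quadratic in $a$. Its maximum is $\frac{k(k+1)}2B^2-\langle b,x\rangle+\frac1{2k}\|x\|^2$. Strong convexity of $L$ gives $2G\ge\|f_t-\hat f\|^2=\|x-e\|^2$. Therefore
$$\|x-e\|^2\le2G\le U-2\langle b,x\rangle+\tfrac12\|x\|^2, \tag{5.4}$$
where $U=2Z+2(K-1)(D-V)+K(K-1)B^2$ does not depend on $t$. By Step 1,
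$$\mathbb EU\le2KD-(2K-1)V+K(K-1)B^2 .$$

*Step 3: part A.* The outer inequality in (5.4) rearranges to
$$\|x+2b-2e\|^2\le2U-2\|e\|^2+4\|b-e\|^2 .$$
Write $f_t-\mu=(x+2b-2e)+(2e-b)$ and use $\|u+v\|^2\le\frac32\|u\|^2+3\|v\|^2$. This gives
$$\|f_t-\mu\|^2\le3U-3\|e\|^2+6\|b-e\|^2+3\|2e-b\|^2 .$$
The right side does not depend on $t$. Its expectation is
$$3\mathbb EU+9B^2+15V\le6KD-(6K-18)V+(3K^2-3K+9)B^2 .$$
Since $K\ge3$, part A follows.

*Step 4: part B.* Put $d=x-e$, so that $\|d\|^2\le2G$. By (5.4),
$$2G\le U-2\langle b,e\rangle+\tfrac12\|e\|^2+\langle d,e-2b\rangle+\tfrac12\|d\|^2 .$$
The last two terms are at most $\|e-2b\|^2+\frac34\|d\|^2\le\|e-2b\|^2+\frac32G$. Hence
$$G\le2U-4\langle b,e\rangle+\|e\|^2+2\|e-2b\|^2 .$$
Again the right side does not depend on $t$. Its expectation is
$$2\mathbb EU+3V+8B^2\le4KD+(2K^2-2K+8)B^2\le6KD+3K^2B^2 . \qquad\square$$

## 6. A Data-dependent Stopping Rule

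Let the noise be Gaussian with known $\sigma$. The rules in [ORX+16, Section 6] stop when the residual falls below a fixed threshold, and their guarantees require an irrepresentable design and a strong signal. We let the data choose the threshold, using the standard device of duplicating a Gaussian sample [Nem00].

Draw an independent $\zeta\sim\mathcal N(0,\sigma^2I_n)$ and put $y^\pm=y\pm\zeta$. These are independent $\mathcal N(\mu,2\sigma^2I_n)$ vectors. Run the dynamics once on $y^+$, with fits $f_t^+$. For $j\ge1$ let
$$\tau_j=\min\{t\in\mathbb T:\|Py^+-f_t^+\|^2\le j\sigma^2/n\},$$
with $\min\emptyset=\infty$. Put $\hat\tau=\tau_{\hat\jmath}$, where
$$\hat\jmath\in\arg\min_{j:\,\tau_j<\infty}\Big\{\|y^--f^+_{\tau_j}\|^2+\frac{16\sigma^2}n\log(j+1)\Big\}.$$
Since $\tau_j=0$ for large $j$, this selects among finitely many points on one path.

**Theorem 6.1 (Adaptation).** *Assume (A1), (A2) and Gaussian noise.*

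A. **(General penalty)** *For each of the three dynamics,*
$$\mathbb E\|f^+_{\hat\tau}-\mu\|^2\le C\inf_{\lambda>0:\ \alpha\lambda\le1/17}\mathcal E_\lambda+C\frac{\sigma^2\log(2\nu)}n .$$

B. **($\ell_1$ penalty)** *For (1.3) with $R=\|\cdot\|_1$,*
$$\mathbb E\|f^+_{\hat\tau}-\mu\|^2\le C\log(2p)\Big(\mathcal R_{\rm LASSO}+\frac{\sigma^2}n\Big).$$

Here $\mathcal E_\lambda$ and $\mathcal R_{\rm LASSO}$ refer to the original data $y$.

*Proof.* Fix an admissible $\lambda$ and let $\lambda'=2\sqrt2\lambda$. Path quantities in this proof refer to the run on $y^+$, and we omit their superscript.

*Step 1: the cost of the extra noise.* Let $h=\hat f_\lambda-\mu$. Let $h'$ be the error of the penalized fit with data $\mu+\sqrt2\epsilon$ and parameter $\lambda'$. Monotonicity of $\partial J$ gives
$$\Big\langle\frac{\epsilon-h}\lambda-\frac{\sqrt2\epsilon-h'}{\lambda'},\,h-h'\Big\rangle\ge0,$$
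that is,
$$\|h'\|^2+\langle\sqrt2\epsilon,h'\rangle\le\sqrt2\langle\epsilon,h\rangle-2\sqrt2\|h\|^2+(2\sqrt2+1)\langle h,h'\rangle .$$
The last term is at most $\frac12\|h'\|^2+\frac12(2\sqrt2+1)^2\|h\|^2$. Hence
$$\|h'\|^2+2\langle\sqrt2\epsilon,h'\rangle\le9\|h\|^2+2\sqrt2\langle\epsilon,h\rangle .$$
So the analogue of $\mathcal E_{\lambda'}$ for $y^+$ is at most $9\mathcal E_\lambda$. By Theorem 4.1A,
$$H:=\sup_{t\in I_{\lambda',12}}\|f_t-\mu\|^2\qquad\text{satisfies}\qquad\mathbb EH\le C\mathcal E_\lambda .$$

*Step 2: one of the candidates is good.* Let $t$ be the largest element of $\mathbb T$ not exceeding $1/(3\lambda')$. In discrete time $t=m\alpha$ with $m\ge2$, because $\alpha\lambda\le1/17$. In that case
$$\alpha\lfloor m/2\rfloor\ge\alpha(m+1)/4>1/(12\lambda').$$
Thus in all cases $t\in I_{\lambda',12}$, and $\|\tilde f_u-\mu\|^2\le H$ for all $u\in[t/2,t]$.

Let $j$ be the least positive integer with $\|Py^+-f_t\|^2\le j\sigma^2/n$, and put $s=\tau_j\le t$. Projected and full squared residuals differ by a constant, so $\|r_s\|^2-\|r_t\|^2\le\sigma^2/n$.

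Suppose $s<t$. By (2.1) and (2.2),
$$\langle r_s,q_t-q_s\rangle\ge\Phi(q_s)-\Phi(q_t)\ge(t-s)\|r_t\|^2 .$$
Also $q_t-q_s=\int_s^t(y^+-\tilde f_u)\,du$, and $\|y^+-\tilde f_u\|\le\|r_s\|$ for $u\ge s$. Expanding the square gives
$$\int_s^t\|\tilde f_u-f_s\|^2du\le2(t-s)\big(\|r_s\|^2-\|r_t\|^2\big)\le2(t-s)\frac{\sigma^2}n .$$
Hence some $u\in[(s+t)/2,t]$ has $\|\tilde f_u-f_s\|^2\le4\sigma^2/n$. It follows that
$$\|f_{\tau_j}-\mu\|^2\le2H+8\sigma^2/n, \tag{6.1}$$
which also holds when $s=t$.

Next, $j+1\le2+n\|Py^+-f_t\|^2/\sigma^2$, and $\mathbb E\|Py^+-f_t\|^2\le4\nu\sigma^2/n+2\mathbb EH$. Concavity of the logarithm gives
$$\mathbb E\log(j+1)\le\log(2+4\nu)+n\,\mathbb EH/\sigma^2 . \tag{6.2}$$

*Step 3: selection.* Condition on $y^+$, which determines $j$. Put $\xi=y^--\mu$, $h_i=f_{\tau_i}-\mu$ and $\pi_i=16\sigma^2\log(i+1)/n$. The definition of $\hat\jmath$ implies
$$\tfrac12\|h_{\hat\jmath}\|^2\le\|h_j\|^2-2\langle\xi,h_j\rangle+\pi_j+\sup_iY_i,\qquad Y_i=2\langle\xi,h_i\rangle-\tfrac12\|h_i\|^2-\pi_i .$$
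The Gaussian moment generating function gives $\mathbb E[e^{nY_i/(8\sigma^2)}\mid y^+]=(i+1)^{-2}$. These numbers sum to less than one, so $\mathbb E[\sup_iY_i\mid y^+]\le0$ by Jensen's inequality. Therefore
$$\mathbb E\|h_{\hat\jmath}\|^2\le2\mathbb E\|h_j\|^2+2\mathbb E\pi_j .$$
With (6.1), (6.2) and Step 1, this proves part A.

For part B, Lemma A.2 gives $2D_\lambda\le8\log(16p)V_\lambda$ when $\mathrm{df}_\lambda\ge1/2$. Otherwise $2D_\lambda\le\sigma^2/n$. Insert these bounds in part A. $\square$

## 7. Related work

### 7.1. Early stopping and explicit regularization

For quadratic penalties, [AKT19] compares the two risks directly by spectral calculus. Theorem 3.2A shows that a constant-factor comparison of that kind fails for the $\ell_1$ penalty. Theorem 4.1 gives a form that holds for general convex penalties.

For nonquadratic penalties, the inverse problems literature bounds the error of iterative methods through a source condition and the norm of the noise [BRH07, MMRV22]. For white noise, $\|\epsilon\|$ does not tend to zero, so bounds of this type do not give statistical rates.

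The closest statistical results concern mirror descent. Vaškevičius, Kanade and Rebeschini [VKR20] bound its risk by an offset complexity. Wegel, Kur and Rebeschini [WKR25] obtain local Gaussian width bounds. Under an additional geometric assumption, they compare its worst-case risk over a convex body with that of constrained least squares, using a stopping time that may depend on the signal and the noise. Paik, Zhou, Telgarsky and Tibshirani [PZTT25] compare penalized objective values for general convex losses and derive rates of order $n^{-1/2}$. Our comparison is limited to the squared loss. In return it holds at each signal and retains fast rates.

### 7.2. Sparse paths and diagonal networks

Gradient flow on a two-layer diagonal linear network is an instance of (1.3) with a smooth penalty [WGL+20]. It tends to the $\ell_1$ ISS path as the initialization vanishes [PF23, BPV26]. Sparse rates for such networks were proved in [VKR19] under a restricted isometry condition. The experiments in [KRDM26] show the stopped iterates tracking the corresponding penalized estimators. Theorem 4.1 gives a rigorous comparison at every initialization scale.

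The mean ISS path coincides with LASSO under a monotonicity condition [ORX+16, Theorem 3.1]. Without monotonicity, Berthier [Ber25] bounds the LASSO objective gap of the limiting mean path of the network. His bound involves a measure of non-monotonicity and an instance-dependent constant. Theorem 4.1B treats the iterate itself, with universal constants.

The example in Theorem 3.2B uses the known bias of LASSO on strongly correlated designs [DHL17, Bel18]. The possibility that removing this bias can hurt was studied for least squares refitting in [Led13].

## 8. Conclusion and Future Directions

Early stopping inherits the bias and degrees-of-freedom guarantees of convex penalization on every regression problem. For the $\ell_1$ penalty, Bregman ISS can gain a factor of order $p$ over LASSO and can lose a factor of order $\log p$, and neither factor can be exceeded.

These results concern in-sample prediction under the squared loss. The proofs use the Hilbert space structure of the dual flow, so the corresponding comparison for logistic and other losses remains open. We have not tried to find the best constants in (4.1).

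## Appendix A. Proofs

### A.1. Proofs of Theorem 2.1 and Lemma 5.1

In discrete time, write $q_i,f_i,r_i$ for the values at time $i\alpha$, and put $\Phi_i=\Phi(q_i)$.

*Proof of Theorem 2.1.* Inclusion (1.3) is equivalent to $\dot q\in-\partial\Phi(q)$ with $q_0=0$. The set $\partial\Phi(0)$ is nonempty because $J$ attains its minimum. By [Bre73, Théorèmes 3.1 and 3.2], such a flow has a unique Lipschitz solution, with the following properties:

- the right derivative $r_t$ exists for every $t\ge0$ and belongs to $-\partial\Phi(q_t)$;
- $r_t$ is right continuous and $\|r_t\|$ is nonincreasing;
- $\Phi(q_s)-\Phi(q_t)=\int_s^t\|r_u\|^2du$.

This gives all the claims for (1.3).

For (1.4), $f_{i+1}$ is the unique minimizer of $\frac\alpha2\|y-f\|^2+J(f)-\langle q_i,f\rangle$. We have $q_{i+1}-q_i=\alpha r_{i+1}$. The subgradient inequality gives $\Phi_i-\Phi_{i+1}\ge\alpha\|r_{i+1}\|^2$. Monotonicity of $\partial\Phi$ gives $\langle r_i-r_{i+1},r_{i+1}\rangle\ge0$, so $\|r_{i+1}\|\le\|r_i\|$.

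For (1.5), (A2) makes $J$ strongly convex with modulus $\alpha$. So each $q_i$ determines exactly one $f_i$. Now $q_{i+1}-q_i=\alpha r_i$ and $f_{i+1}-f_i=r_i-r_{i+1}$. Strong monotonicity gives $\langle r_i,r_i-r_{i+1}\rangle\ge\|r_i-r_{i+1}\|^2$, which is again $\langle r_i-r_{i+1},r_{i+1}\rangle\ge0$. Substituting (2.1) into
$$J(f_{i+1})\ge J(f_i)+\langle q_i,f_{i+1}-f_i\rangle+\frac\alpha2\|f_{i+1}-f_i\|^2$$
yields
$$\Phi_i-\Phi_{i+1}\ge\frac\alpha2\big(\|r_i\|^2+\|r_{i+1}\|^2\big). \tag{A.1}$$
In both discrete cases, summation gives (2.2). $\square$

*Proof of Lemma 5.1.* By (2.1) and the identity $t(\bar f_t-f_t)=tr_t-q_t$,
$$\Psi_t=-t\Phi(q_t)-\int_0^tJ(\tilde f_u)\,du-\frac12\|q_t\|^2-\frac{t^2}2\|r_t\|^2 .$$
For (1.3), equation (2.1) gives $\int_0^tJ(f_u)du=-\int_0^t\Phi(q_u)du-\frac12\|q_t\|^2$. By the energy identity and Fubini's theorem,
$$\Psi_t=\int_0^t\big(\Phi(q_u)-\Phi(q_t)\big)du-\frac{t^2}2\|r_t\|^2=\int_0^tu\big(\|r_u\|^2-\|r_t\|^2\big)du\ge0 .$$

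Now let $t=m\alpha$. For (1.4), $2\alpha\langle q_i,r_i\rangle=\|q_i\|^2-\|q_{i-1}\|^2+\alpha^2\|r_i\|^2$. Hence
$$\Psi_t=\alpha\sum_{i=1}^m\Big(\Phi_i-\Phi_m+\frac\alpha2\|r_i\|^2\Big)-\frac{t^2}2\|r_m\|^2 .$$
By (2.2), the $i$th summand is at least $\alpha(m-i+\frac12)\|r_m\|^2$.

For (1.5), $2\alpha\langle q_i,r_i\rangle=\|q_{i+1}\|^2-\|q_i\|^2-\alpha^2\|r_i\|^2$. Hence
$$\Psi_t=\alpha\sum_{i=0}^{m-1}\Big(\Phi_i-\Phi_m-\frac\alpha2\|r_i\|^2\Big)-\frac{t^2}2\|r_m\|^2 .$$
By (A.1) and (2.2), the $i$th summand is at least $\alpha(m-i-\frac12)\|r_m\|^2$.

In both cases the half-integers sum to $m^2/2$, so $\Psi_t\ge0$. $\square$

### A.2. Proofs of the consequences of Theorem 4.1

*Proof of Corollary 4.1.* The penalty $R$ satisfies (A1) and (A2). Let $J_0$ correspond to $R_0$, and let $g=\mathbb E\hat f_\lambda$. Then $J\ge J_0$ and $J(g)\le J_0(g)+\|\beta^\circ\|_2^2/(2\kappa)$. So (5.2) holds for this $g$ with $J_0$ in place of $J$, including inside $L$, after adding $K\lambda\|\beta^\circ\|_2^2/(2\kappa)$ to its right side. Section 5.3 uses the dynamics only through (5.2). It therefore applies with $U$ increased by $K\lambda\|\beta^\circ\|_2^2/\kappa$. $\square$

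We pass from medians to expectations by Gaussian concentration, as in [BT17].

**Lemma A.1.** *Let the noise be Gaussian, and let $F\ge0$ be an $\ell$-Lipschitz function of $\epsilon$ for the Euclidean norm. If $F\le m$ with probability at least $1/2$, then $\mathbb EF^2\le2m^2+3\ell^2\sigma^2$.*

*Proof.* The Gaussian Poincaré inequality gives $\operatorname{Var}F\le\ell^2\sigma^2$. The mean is within one standard deviation of every median. So $\mathbb EF^2\le(m+\ell\sigma)^2+\ell^2\sigma^2$. $\square$

*Proof of Theorem 4.2.* Let $\delta=\hat\beta_\lambda-\theta$. Strong convexity of $L$ gives
$$\|\hat f_\lambda-\mu\|^2\le\|X\theta-\mu\|^2+2\langle\epsilon,X\delta\rangle+2\lambda\big(R(\theta)-R(\theta+\delta)\big)-\|X\delta\|^2 .$$
Add $2\langle\epsilon,X\delta\rangle$, whose mean is $2D_\lambda$, to both sides. This yields $\mathcal E_\lambda\le\|X\theta-\mu\|^2+\mathbb EW_\lambda(\theta,2\epsilon)$. Theorem 4.1 now gives the first claim.

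For the second claim, write
$$W(\xi)=\max_x\big\{2\langle\xi,x\rangle+2\lambda\big(R(\theta)-J(X\theta+x)\big)-\|x\|^2\big\},$$
with maximizer $x_\xi$. The objective is at most $W(\xi)-\|x-x_\xi\|^2$, and it is nonnegative at $x=0$. So $\|x_\xi\|^2\le W(\xi)$, and
$$W(\xi+v)\le W(\xi)+2\langle v,x_\xi\rangle+\|v\|^2\le\big(\sqrt{W(\xi)}+\|v\|\big)^2 .$$
Thus $\sqrt{W(2\epsilon)}$ is $(2/\sqrt n)$-Lipschitz for the Euclidean norm, and Lemma A.1 applies. $\square$

*Proof of Corollary 4.2.* Put $N(\delta)=R(\delta)+2R(\theta)-2R(\theta+\delta)$. The triangle inequality gives $N\le3R(\theta)$. Suppose that $N(\delta)\le\Gamma\|X\delta\|$ for all $\delta$. On the event
$$4\langle\epsilon,X\delta\rangle\le\lambda R(\delta)+2a\|X\delta\|\qquad\text{for all }\delta, \tag{A.2}$$
we then have
$$W_\lambda(\theta,2\epsilon)\le\min\big\{a^2+3\lambda R(\theta),\ (a+\lambda\Gamma/2)^2\big\}.$$
By Theorem 4.2, it suffices to find $\Gamma$, and a value $a$ for which (A.2) has probability at least $1/2$.

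For part A, write $\delta$ as a constant vector plus $\nabla^\dagger\nabla\delta$. The columns of the pseudoinverse $\nabla^\dagger$ have Euclidean norm at most $C\sqrt{\log n}$ [HR16, Section 3.1]. A Gaussian union bound over the at most $2n$ columns gives (A.2) with $a=C\sigma/\sqrt n$. If $S$ is the support of $\nabla\theta$, then
$$N(\delta)\le3\|(\nabla\delta)_S\|_1\le3\sqrt{8n|S|}\,\|\delta\| .$$

For part B, take $a=0$ and $\theta=\beta^*$. We use the standard decomposition of [RFP10]. Let $\delta''$ be the projection of $\delta$ onto the matrices whose row and column spaces are orthogonal to those of $\beta^*$, and let $\delta'=\delta-\delta''$. Then $\operatorname{rank}\delta'\le2s$ and $R(\beta^*+\delta'')=R(\beta^*)+R(\delta'')$. So $N(\delta)\le3R(\delta')-R(\delta'')$. If $N(\delta)>0$, then $R(\delta)\le4R(\delta')\le4\sqrt{2s}\|\delta\|_F$. Hence $\Gamma=3\sqrt{2s}/\gamma$ works. $\square$

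### A.3. Proof of Theorem 3.1

The next lemma bounds the degrees of freedom of LASSO by its variance. Estimates of this type for the projection of the noise on a selected model are standard; compare [BZ21].

**Lemma A.2.** *Consider LASSO with Gaussian noise. If $\mathrm{df}_\lambda\ge1/2$, then $D_\lambda\le4\log(8p/\mathrm{df}_\lambda)V_\lambda$. If $\mathrm{df}_\lambda<1/2$, then $\hat f_\lambda=0$ with probability at least $1/2$.*

*Proof.* Let $E=\{j:|\langle X_j,y-\hat f_\lambda\rangle|=\lambda\}$. The fit lies in the span of $X_E$. For every design, $\mathrm{df}=\mathbb E\operatorname{rank}X_E$ [TT12, Theorem 1]. The second claim follows from Markov's inequality.

For the first claim, let $\hat A\subseteq E$ index a basis of that span, so that $\mathbb E|\hat A|=\mathrm{df}$. For $A\subseteq\{1,\dots,p\}$, let $\Pi_A$ be the projection onto the span of $X_A$ and $\mathbb E\hat f_\lambda$. The variable $Z_A=n\|\Pi_A\epsilon\|^2/\sigma^2$ is chi-squared with at most $|A|+1$ degrees of freedom. So $\mathbb Ee^{Z_A/4}\le2^{(|A|+1)/2}$.

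With $\eta=\log(\sqrt2p/\mathrm{df})$, Jensen's inequality gives
$$\mathbb E\big[Z_{\hat A}/4-\eta|\hat A|\big]\le\log\sum_A2^{(|A|+1)/2}e^{-\eta|A|}=\log\big[\sqrt2(1+\mathrm{df}/p)^p\big]\le\tfrac12\log2+\mathrm{df}.$$
Since $\mathrm{df}\ge1/2$ and $2\sqrt2e<8$, we get $\mathbb EZ_{\hat A}\le4\,\mathrm{df}\log(8p/\mathrm{df})$.

Finally, $D_\lambda=\mathbb E\langle\Pi_{\hat A}\epsilon,\hat f_\lambda-\mathbb E\hat f_\lambda\rangle$. By Cauchy–Schwarz,
$$D_\lambda^2\le\frac{\sigma^2}n\,\mathbb EZ_{\hat A}\,V_\lambda\le4D_\lambda\log(8p/\mathrm{df})\,V_\lambda . \qquad\square$$

*Proof of part A.* Fix $\lambda$. If $\mathrm{df}_\lambda\ge1/2$, then (4.1) and Lemma A.2 give
$$\mathcal R_{\rm ISS}\le27B_\lambda^2+72\log(16p)V_\lambda .$$
Otherwise the risk of $\hat f_\lambda$ is at least $\|\mu\|^2/2$, while the ISS risk at $t=0$ is $\|\mu\|^2$. Take the infimum over $\lambda$. $\square$

*Proof of part B.* Put $m=P\mu$, $\xi=P\epsilon$, $h=f_t-m$ and $v=\mathbb E\|\xi\|^2=\nu\sigma^2/n$. By (2.3), $\langle f_t,m+\xi-f_t\rangle=0$. This gives $\|f_t\|\le\|m+\xi\|$ and $\langle m,\xi\rangle=\langle h,f_t-\xi\rangle$. Hence
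$$|\langle m,\xi\rangle|\le\|h\|\big(\|m\|+2\|\xi\|\big).$$
Taking expectations and applying Cauchy–Schwarz,
$$\frac2\pi\,\frac v\nu\,\|m\|^2\le9\max(\|m\|^2,v)\,\mathbb E\|h\|^2 .$$
Since $9\pi/2<15$, it follows that
$$\mathcal R_{\rm ISS}\ge\|\mu-m\|^2+\frac{\min(\|m\|^2,v)}{15\nu}.$$
The LASSO fit tends to $0$ as $\lambda\to\infty$ and to $Py$ as $\lambda\to0$, and $\|\hat f_\lambda\|\le\|y\|$. By dominated convergence, $\mathcal R_{\rm LASSO}\le\|\mu-m\|^2+\min(\|m\|^2,v)$. $\square$

### A.4. Proof of Theorem 3.2

Multiplying $X$ by a constant, or removing the factor $1/n$ from (1.2) and (1.3), only reparametrizes the fitted paths. So we work with the Euclidean inner product, and *loss* means $\|f-\mu\|_2^2$. Write $\mathrm{shrink}(z,\lambda)=\operatorname{sign}(z)(|z|-\lambda)_+$.

Both designs below have full column rank, so $\beta_t$ is right continuous. Thus a coefficient that is positive at time $t$ has its subgradient equal to $1$ on a right neighborhood of $t$.

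*Proof of part A.* Index the coordinates by $0,\dots,p$ and let $X_j=e_0+e_j$ for $1\le j\le p$. Put $M=\sqrt{\log p}$ and $s=\lceil\log p\rceil$. Let $\beta^*$ have $s$ entries equal to $M/s$ and the rest zero. Then $\mu_0=M$ and $\|\mu-Me_0\|_2=\|\beta^*\|_2\le1$.

*Lower bound for ISS.* Let $j_*$ maximize $y_j$ over $j\ge1$. For every $j$,
$$\frac d{dt}(\rho_{j_*}-\rho_j)=(y_{j_*}-y_j)-(\beta_{j_*}-\beta_j).$$
Whenever $\rho_{j_*}<\rho_j$, we have $\beta_{j_*}\le\beta_j$, so this derivative is nonnegative. Hence $\rho_{j_*}\ge\rho_j$ at all times.

Fix $t$. If no coefficient is positive, the fit has a nonpositive zeroth coordinate, and the loss is at least $M^2$. Otherwise $\rho_{j_*}=1$ on a right neighborhood of $t$, so $X_{j_*}^T(y-f_t)=0$. Then $X_{j_*}^T(f_t-\mu)=\epsilon_0+\epsilon_{j_*}$. In either case,
$$\inf_t\|f_t-\mu\|_2^2\ge\min\big\{\log p,\ (\epsilon_0+\epsilon_{j_*})^2/2\big\}.$$
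We have $\epsilon_{j_*}\ge\max_{j\geq 1}\epsilon_j-1$, and $\max_{j\geq 1}\epsilon_j/\sqrt{2\log p}\to1$ in probability. So the infimum is at least $\frac12\log p$ with probability tending to one.

*Upper bound for LASSO.* Let $\varphi$ be the standard normal density, and choose $\lambda>0$ with $p\varphi(\lambda)=\lambda^3$. Then $\lambda\sim\sqrt{2\log p}$. For fixed $a\in\mathbb R$ and $m\in\{1,2\}$,
$$p\,\mathbb E\Big(\epsilon_1+\frac a\lambda-\lambda\Big)_+^m=p\,\varphi\Big(\lambda-\frac a\lambda\Big)\int_0^\infty u^me^{-(\lambda-a/\lambda)u-u^2/2}du\sim m!\,e^a\lambda^{2-m}. \tag{A.3}$$

Consider first the data $y^\circ=Me_0+\epsilon$, with LASSO fit $\hat f^\circ$. Let $z$ be the zeroth coordinate of its residual. The optimality conditions read
$$\hat\beta_j=\mathrm{shrink}(\epsilon_j+z,\lambda),\qquad z+A(z)=M+\epsilon_0,\qquad A(z):=\sum_{j=1}^p\mathrm{shrink}(\epsilon_j+z,\lambda).$$
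The function $A$ is nondecreasing. By (A.3), $A(\pm1/\lambda)$ has bounded variance and mean asymptotic to $\pm(e-e^{-1})\lambda$. Also $(M+\epsilon_0)/\lambda\to1/\sqrt2<e-e^{-1}$ in probability. So $|z|\le1/\lambda$ with probability tending to one. On that event,
$$\|\hat f^\circ-Me_0\|_2^2=(\epsilon_0-z)^2+\sum_j\hat\beta_j^2\le(|\epsilon_0|+1)^2+\sum_{j=1}^p\Big(|\epsilon_j|+\frac1\lambda-\lambda\Big)_+^2 .$$
By (A.3), the right side has bounded expectation.

The fit is 1-Lipschitz in the data, so $\|\hat f_\lambda-\mu\|_2\le\|\hat f^\circ-Me_0\|_2+2$. By Markov's inequality, $\|\hat f_\lambda-\mu\|_2\le C$ with probability at least $1/2$ for large $p$. Lemma A.1 then bounds the expected loss by a constant. $\square$

*Proof of part B.* Let $\gamma=p^{-1/2}$ and
$$X_1=\sqrt{1-\gamma^2}\,e_1+\gamma e_2,\qquad X_2=-\sqrt{1-\gamma^2}\,e_1+\gamma e_2,\qquad X_j=e_j\quad(j\ge3).$$
Take $\beta^*=(M,M,0,\dots,0)$, with $M\ge p$ to be chosen. Then $\mu=2\gamma Me_2$. Both methods act separately on the first two coordinates and on each remaining coordinate. Primes denote restriction to the first block, and $Q$ denotes the loss in that block.

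If $\beta_1$ and $\beta_2$ are not both positive, then $\beta_1+\beta_2\le|\beta_1-\beta_2|$. Hence $(X\beta)_2\le|(X\beta)_1|$, and
$$Q\ge2\gamma^2M^2\ge2p . \tag{A.4}$$

*Lower bound for LASSO.* If $\lambda\le1$, the coordinates $j\ge3$ contribute an expected loss of at least $(p-2)\,\mathbb E\,\mathrm{shrink}(\epsilon_1,1)^2\ge cp$.

Let $\lambda>1$. If the first two coefficients are positive, adding their optimality conditions gives $(y-\hat f_\lambda)_2=\lambda/\gamma\ge\sqrt p$. So $Q\ge p$ when $\epsilon_2\le0$. Otherwise (A.4) applies. The expected loss is therefore at least $p/2$.

*Upper bound for ISS.* For $j\ge3$, the fitted coordinate is $\epsilon_j\mathbf 1\{t|\epsilon_j|\ge1\}$. Choose $t>0$, depending only on $p$, so that these coordinates have total expected loss at most $1$.

In the first block, (2.3) and $\|\rho_t\|_\infty\le1$ give $t\|r_t'\|_2^2\le\|(X')^{-1}y'\|_1$. Thus $\|r_t'\|_2^2\le c_p(M+\|\epsilon'\|_2)$, where $c_p$ depends only on $p$. Choose $M$ so large that $2c_pM+c_p^2\le\gamma^2M^2$. Then
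$$Q\le2\|r_t'\|_2^2+2\|\epsilon'\|_2^2\le\gamma^2M^2+3\|\epsilon'\|_2^2 .$$
If the first two coefficients are not both positive, this bound and (A.4) give $Q\le6\|\epsilon'\|_2^2$. If both are positive, then $X_1^Tr_t=X_2^Tr_t=0$, so $r_t'=0$ and $Q=\|\epsilon'\|_2^2$. The total expected loss is at most $12+1=13$. $\square$
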